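\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\h}{\hbar}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}_\h}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\tphi}{\tilde\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{{\sc Theorem}}
\newtheorem{cor}[equation]{{\sc Corollary}}
\newtheorem{defn}[equation]{{\sc Definition}}
\newtheorem{lem}[equation]{{\sc Lemma}}
\newtheorem{prop}[equation]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Optimal scarring of logarithmic quasimodes]{Optimal strong scarring of logarithmic quasimodes on ergodic measures}
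\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an elliptic semiclassical operator on a closed manifold of any dimension. Let $\mu$ be any ergodic measure of its Hamiltonian flow on a regular energy level, and let $\lambda$ be the top Lyapunov exponent of $\mu$. For every $\eps>0$ we construct quasimodes of width $\eps\h/|\log\h|$ whose semiclassical measures dominate $W(\eps/\lambda)\,\mu$. The function $W$ is explicit, with $W(c)=c+\cO(c^2)$ as $c\to0$ and $W(c)=1$ for $c\ge\pi$. Neither a closed orbit nor hyperbolicity is needed. We also show that $W$ cannot be increased for any value of $\eps$, already for a hyperbolic closed geodesic on a surface. This extends a theorem of Eswarathasan and Nonnenmacher and determines its optimal form.
\end{abstract}

\maketitle

\section{Introduction}

A central question of Quantum Chaos is which invariant measures of a classical flow can be seen in the stationary states of its quantization. In negative curvature, Rudnick and Sarnak \cite{RS94} conjectured that eigenfunctions only see the Liouville measure. The known constraints, such as the entropy bounds of \cite{An08,AN07}, come from propagating waves for times of order $|\log\h|$. They therefore also apply to approximate eigenfunctions with error $o(\h/|\log\h|)$; see \cite{No26} for a recent survey. We study how strongly a state can concentrate when the error is $\eps\h/|\log\h|$.

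Let $M$ be a closed manifold of dimension $d$. Let $P=P(\h)$ be a selfadjoint elliptic semiclassical pseudodifferential operator of positive order on $M$, with $\h$-independent principal symbol $p$ and Hamiltonian flow $\Phi^t=\exp(tH_p)$. We fix a regular value $E_0$ of $p$ and write $\Sigma=p^{-1}(E_0)$. The main example is $P=-\h^2\Delta$, $\Sigma=S^*M$.

\begin{defn}
A family of $\eps$-quasimodes consists of normalized states $\psi_\h\in L^2(M)$ and centers $E_\h\to E_0$, defined for all small $\h>0$, such that
$$\|(P-E_\h)\psi_\h\|\le\eps\,\frac{\h}{|\log\h|}\,.$$
A semiclassical measure of the family is a measure $\mu_{sc}$ such that, along some sequence $\h\to0$, $\la\Op(a)\psi_\h,\psi_\h\ra\to\int a\,d\mu_{sc}$ for all $a\in C_c^\infty(T^*M)$.
\end{defn}

Every such $\mu_{sc}$ is an invariant probability measure on $\Sigma$. Brooks \cite{Br15} proved that on a compact hyperbolic surface it can charge any given closed geodesic, however small $\eps$ is. Eswarathasan and Nonnenmacher obtained a quantitative version for general Hamiltonians on surfaces.

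\begin{theo}\cite{EN17}\label{t:EN}
Let $d=2$ and let $\gamma\subset\Sigma$ be a hyperbolic closed orbit with expansion rate $\lambda_\gamma$. For every $\eps>0$ there are $\eps$-quasimodes, with centers $E_0+\cO(\h/|\log\h|)$, whose semiclassical measures give $\gamma$ a mass at least $\delta(\eps,\gamma)>0$, where
$$\delta(\eps,\gamma)=\frac{2}{3\sqrt3\,\pi}\,\frac{\eps}{\lambda_\gamma}+\cO\big((\eps/\lambda_\gamma)^2\big).$$
\end{theo}

We remove the assumptions on the dimension, on periodicity and on hyperbolicity, and we find the best possible weight. For an invariant probability measure $\mu$ on $\Sigma$, let
$$\lambda(\mu)=\lim_{t\to\infty}\frac1t\int\log\|d\Phi^t\|\,d\mu=\inf_{t>0}\frac1t\int\log\|d\Phi^t\|\,d\mu\ \ge0$$
be its top Lyapunov exponent. For the measure carried by the orbit of Theorem~\ref{t:EN} it equals $\lambda_\gamma$. Define
\begin{equation}\label{e:W}
W(c)=\inf_{0<k<\pi}\Big(\sin^2\frac k2+\frac{c^2}{k^2}\cos^2\frac k2\Big)\quad(c>0),\qquad W(\infty)=1 .
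\end{equation}
This is a nondecreasing concave function of $c^2$, hence it is continuous. One has $0<W(c)<1$ for $c<\pi$, $W(c)=1$ for $c\ge\pi$, and $W(c)=c-c^2/3+\cO(c^3)$ as $c\to0$. Our main result is the following.

\begin{theo}\label{t:main}
Let $\mu$ be an ergodic invariant probability measure on $\Sigma$, let $\lambda=\lambda(\mu)$ and let $\eps>0$. There is a family of $\eps$-quasimodes all of whose semiclassical measures satisfy
$$\mu_{sc}\ \ge\ W(\eps/\lambda)\,\mu .$$
If $\lambda>0$, one can require $|E_\h-E_0|\le R_\h\,\h/|\log\h|$ for any given $R_\h\to\infty$, and any weight smaller than $W(\eps/\lambda)$ is obtained with $E_\h=E_0+\cO(\h/|\log\h|)$. If $\lambda=0$, there are quasimodes of width $o(\h/|\log\h|)$ converging to $\mu$.
\end{theo}

In the setting of Theorem~\ref{t:EN}, this multiplies the weight for small $\eps$ by $3\sqrt3\,\pi/2\approx8.16$. The next theorem shows that no further gain is possible.

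\begin{theo}\label{t:sharp}
Let $N$ be a closed Riemannian manifold of positive dimension and let $\Lambda>0$. There is a smooth metric on $M=S^1\times N$, containing a totally geodesic isometric copy of $N$, with the following properties. Let $P=-\h^2\Delta$, $E_0=1$, and let $\Gamma\subset S^*M$ be the unit cotangent bundle of that copy.
\begin{enumerate}
\item[(i)] Every ergodic measure $\mu$ on $\Gamma$ has $\lambda(\mu)=\max(\Lambda,\lambda_N(\mu))$, where $\lambda_N(\mu)$ is its top exponent in $T^*N$.
\item[(ii)] For every $\eps>0$, every semiclassical measure of $\eps$-quasimodes satisfies $\mu_{sc}(\Gamma)\le W(\eps/\Lambda)$.
\end{enumerate}
\end{theo}

On this manifold Theorem~\ref{t:main} is thus optimal for every $\eps$ and every ergodic $\mu$ on $\Gamma$ with $\lambda_N(\mu)\le\Lambda$. If $N$ is a circle, $\Gamma$ consists of the two orientations of a hyperbolic closed geodesic on a surface.

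On the way to Theorem~\ref{t:main} we obtain fully localized quasimodes with a prescribed center. For hyperbolic closed orbits on surfaces this is due to \cite{EN17}.

\begin{prop}\label{p:full}
Let $\mu$ be ergodic with $\lambda(\mu)>0$, let $\eps>\pi\lambda(\mu)$, and let $E_\h=E_0+\cO(\h)$. There are $\eps$-quasimodes centered at $E_\h$ which converge to $\mu$.
\end{prop}

In negative curvature ergodicity is not needed.

\begin{cor}\label{c:closure}
Suppose that $\mu$ is a weak limit of ergodic measures on $\Sigma$. For every $\eps>0$ there are $\eps$-quasimodes all of whose semiclassical measures dominate $W(\eps/\lambda(\mu))\,\mu$. This applies to every invariant probability measure on $S^*M$ when $M$ is connected and negatively curved.
\end{cor}

\begin{rem}
Some restriction on $\mu$ is necessary. On two disjoint round spheres take $-\h^2\Delta$ and $-\h^2\Delta+\h$. Near the energy $1$ the two spectra are at distance $\sim\h$, so no semiclassical measure of $\eps$-quasimodes charges both spheres.
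\end{rem}

\subsection{Related results}

Averaging an evolved wavepacket over logarithmic times is the basis of the scarred cat map eigenstates of Faure, Nonnenmacher and De Bi\`evre \cite{FND03}, and of the scar functions of Vergini and Schneider \cite{VS05}. The optimization of the time profile, which gives the constant $\pi\lambda$, comes from \cite{VS05} and was made rigorous in \cite{EN17} through a quantum Birkhoff normal form.

The closest later work is that of Eswarathasan and Silberman \cite{ES18}. They treat totally geodesic submanifolds of compact hyperbolic manifolds, and then all invariant measures on such manifolds by Sigmund's theorem \cite{Si72}. We use Sigmund's theorem in the same way in Corollary~\ref{c:closure}. They expect their result to extend to transversally hyperbolic totally geodesic submanifolds of general manifolds. Theorem~\ref{t:main} gives scarring on any closed totally geodesic submanifold with ergodic geodesic flow, with no transversal assumption. In \cite{Br15,EN17,ES18} small widths are reached by cutting a wider quasimode into short spectral windows, a step which we replace.

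The localization of coherent states for logarithmic times is studied in \cite{CR97,HJ00}, and Ehrenfest times which depend on the trajectory are used in \cite{Ri10}. When $\lambda=0$ we use Plancherel's theorem in time, in the spirit of \cite{BZ04,BBR10,Le23}.

Theorem~\ref{t:sharp} says that $W(\eps/\lambda)$ is the best weight valid for all systems. Individual systems may do better: on some surfaces of revolution, eigenfunctions concentrate fully on a hyperbolic closed geodesic \cite{CdVP94}. We do not determine the best weight on a given negatively curved manifold. There, an upper bound tending to zero with $\eps$ would exclude strong scars for eigenfunctions, as predicted by the conjectures of \cite{RS94,Br15}.

\subsection{Plan of the proof}

1) \textbf{Following a typical trajectory.} A wavepacket placed near a $\mu$-typical point follows the trajectory of that point for $|t|\le T$, where $2T$ is slightly less than $|\log\h|/\lambda$. We only track its microlocal support, so no normal form along the trajectory is needed.

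2) \textbf{Suppressing returns.} We move the wavepacket slightly in a most unstable direction. For a suitable displacement it never overlaps itself again, so its autocorrelation is known for $|t|\le2T$. Time averaging then gives Proposition~\ref{p:full}.

3) \textbf{Choosing a complex energy.} A small width involves times much longer than $T$, about which we know nothing. We apply the resolvent at a complex energy $\zeta$, and its adjoint, to a localized state. The unknown dynamics enters the relation between weight and width only through one harmonic function of $\zeta$. The maximum principle and a connectedness argument give a $\zeta$ at which both the weight and the width are as required.

4) \textbf{Optimality.} In our example the trajectories leaving $\Gamma$ slow down near a flat region and do not return in logarithmic time. The upper bound then reduces to an extremal problem for positive definite functions.

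\section{Semiclassical preliminaries}

We use the calculus of \cite{Z12} and \cite[Section~3]{DG14}, with a quantization taking real symbols to symmetric operators. For $0<\delta<1/2$, the class $S_\delta$ consists of symbols supported in a fixed compact set and satisfying $|\partial^\alpha a|\le C_\alpha\h^{-\delta|\alpha|}$. Composition, and Egorov's theorem for bounded times, hold in $S_\delta$ with full expansions which respect supports. All remainders are uniform over bounded families of symbols. We fix a complete Riemannian metric on $T^*M$ and set $U(t)=e^{-it(P-E_0)/\h}$.

\subsection{Propagation along pseudo-orbits}

A \emph{pseudo-orbit of duration $t$} is a sequence $m_0,\dots,m_n$ in $T^*M$, where $n=\max(1,\lceil|t|\rceil)$, such that
$$\dist(m_{j+1},\Phi^{t/n}m_j)\le\h^\delta .$$
We also view it as a path which follows the flow and jumps at the times $jt/n$. If $m_0$ lies in a fixed compact set and $t=\cO(|\log\h|)$, the energy varies by $\cO(\h^\delta|\log\h|)$ along the path, which therefore stays in a fixed compact set.

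\begin{lem}\label{l:pseudo}
Let $a,b$ be bounded in $S_\delta$ and let $|t|\le K|\log\h|$, with $K$ fixed. If $b=0$ at the endpoint of every pseudo-orbit of duration $t$ starting in $\supp a$, then $\Op(b)U(t)\Op(a)=\cO(\h^\infty)$ on $L^2$, uniformly. If $b=1$ at all these endpoints, the same holds with $I-\Op(b)$ in place of $\Op(b)$.
\end{lem}

\begin{proof}
Let $\Omega_0=\supp a$, and let $\Omega_j$ be the $\h^\delta$-neighbourhood of $\Phi^{t/n}\Omega_{j-1}$. Put $a_0=a$. By convolution in charts, choose $a_j$ supported in $\Omega_j$, equal to $1$ near $\Phi^{t/n}\Omega_{j-1}$, and bounded in $S_\delta$ uniformly in $j$. Egorov's theorem gives
$$U(t/n)\Op(a_{j-1})=\Op(a_j)U(t/n)\Op(a_{j-1})+\cO(\h^\infty).$$
A product of at most $n+1$ uniformly bounded operators has norm $\cO(\h^{-C})$. Iterating, we get $U(t)\Op(a)=\Op(a_n)B+\cO(\h^\infty)$ with $\|B\|=\cO(\h^{-C})$. Finally $b$, respectively $1-b$, vanishes on $\Omega_n$.
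\end{proof}

Let $\h^\delta\le r\le1$. We say that $u$ is \emph{microlocalized} in the ball $B(m,r)$ if $(I-\Op(b))u=\cO(\h^\infty)$ for all bounded families $b\in S_\delta$ equal to $1$ on that ball. One can choose such a $b$ supported in $B(m,2r)$. Hence, for fixed $a\in C_c^\infty(T^*M)$,
\begin{equation}\label{e:freeze}
\|(\Op(a)-a(m))u\|\le C(r+\h^{1-2\delta})\|u\|+\cO(\h^\infty).
\end{equation}

\subsection{Lower bounds on semiclassical measures}\label{s:lower}

\begin{lem}\label{l:dom}
Let $u_\h,\psi_\h$ be normalized, with $(P-E_0)u_\h$ and $(P-E_0)\psi_\h$ of norm $o(\h)$. Suppose that $u_\h$ converges to an ergodic measure $\mu$, and that $\liminf|\la\psi_\h,u_\h\ra|^2\ge w$. Then every semiclassical measure $\mu_{sc}$ of $(\psi_\h)$ satisfies $\mu_{sc}\ge w\mu$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $\psi_\h$ converges to $\mu_{sc}$, $\la\psi_\h,u_\h\ra\to\alpha$, and $\la\Op(a)\psi_\h,u_\h\ra\to\nu(a)$ for all $a$. By Cauchy--Schwarz, $|\nu(a)|\le\|a\|_{L^2(\mu)}$, so $\nu=f\mu$ with $f\in L^2(\mu)$. Since $\la[P,\Op(a)]\psi_\h,u_\h\ra=o(\h)$, the measure $\nu$ is invariant. By ergodicity $f$ is constant, and taking $a=1$ near $\Sigma$ gives $f=\alpha$. The semiclassical measure of $\psi_\h-\alpha u_\h$ is then $\mu_{sc}-|\alpha|^2\mu$, and it is nonnegative.
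\end{proof}

We will use two routine selection arguments. Fix nonnegative $a_j\in C_c^\infty(T^*M)$, dense among the nonnegative elements of $C_0(T^*M)$. For a finite measure $\nu$ put
$$d_\h(\psi,\nu)=\sum_j2^{-j}\min\Big(1,\big(\nu(a_j)-\la\Op(a_j)\psi,\psi\ra\big)_+\Big).$$
All semiclassical measures of $(\psi_\h)$ dominate $\nu$ if and only if $d_\h(\psi_\h,\nu)\to0$. By taking the infimum of $d_\h$ over quasimodes with given width and range of centers, we see that it suffices to construct the quasimodes along some subsequence of every sequence $\h\to0$. Moreover, if $\nu_n\to\nu$ and $d_\h(\psi_\h^n,\nu_n)\to0$ for each $n$, then $d_\h(\psi^{n(\h)}_\h,\nu)\to0$ when $n(\h)\to\infty$ slowly enough. We call this the diagonal argument.

\section{Linearization around a typical trajectory}

Let $\mu$ be ergodic and $\lambda=\lambda(\mu)$. We fix a point $z\in\Sigma$ which is Birkhoff generic for $\mu$ in both time directions, and regular in the sense of Oseledets (see \cite{BP07}). Write $z_t=\Phi^tz$ and $D_{t,s}=d\Phi^{t-s}(z_s)$. Regularity provides a basis $(e_i)$ of $T_z(T^*M)$, with dual basis $(\ell_i)$, such that for every $\beta>0$
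\begin{equation}\label{e:osel}
|D_{t,0}e_i|\le C_\beta e^{\lambda_it+\beta|t|},\qquad|\ell_i\circ D_{0,t}|\le C_\beta e^{-\lambda_it+\beta|t|},\qquad t\in\R .
\end{equation}
Here $\lambda_1=\lambda$, and $|\lambda_i|\le\lambda$ because the flow is symplectic.

Fix $L>0$ with $\lambda L<1$, and set
\begin{gather*}
T=\tfrac12L|\log\h|,\qquad\kappa=\tfrac1{10}(1-\lambda L),\qquad\delta=\tfrac12\lambda L+4\kappa<\tfrac12,\\
\rho=\h^{\lambda L/2+2\kappa},\qquad r_t=\h^\kappa\rho\,e^{\lambda|t|}.
\end{gather*}
Thus $\rho e^{\lambda T}=\h^{2\kappa}$ and $\h^\delta=\h^{2\kappa}\rho$. We write $A\lessapprox B$ if $A\le C_\beta\h^{-\beta}B$ for every $\beta>0$. Since $D_{t,s}=\sum_iD_{t,0}e_i\otimes(\ell_i\circ D_{0,s})$, we have
$$\|D_{t,s}\|\lessapprox e^{\lambda|t-s|},\qquad|s|,|t|\le T .$$

\begin{lem}\label{l:shadow}
Fix $C_0>0$. For small $\h$ and $|t|\le T$, a pseudo-orbit of duration $t$ starting at $\exp_zX$, with $|X|\le C_0\rho$, ends at a point $\exp_{z_t}X'$ with $|X'-D_{t,0}X|\le r_t$.
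\end{lem}

\begin{proof}
Let $t_j=jt/n$. We show by induction that $m_j=\exp_{z_{t_j}}X_j$ with $|X_j-D_{t_j,0}X|\le r_{t_j}$. Assume this for all $i\le j$. Then $|X_i|\lessapprox\rho e^{\lambda|t_i|}\le\h^{2\kappa}$, and Taylor's formula gives $X_{i+1}=D_{t_{i+1},t_i}X_i+Y_i$ with
$$|Y_i|\le C(|X_i|^2+\h^\delta)\lessapprox\h^{2\kappa}\rho\,e^{\lambda|t_i|}.$$
Therefore
$$|X_{j+1}-D_{t_{j+1},0}X|\le\sum_{i\le j}\|D_{t_{j+1},t_{i+1}}\|\,|Y_i|\lessapprox n\,\h^{2\kappa}\rho\,e^{\lambda|t_{j+1}|}.$$
This is at most $r_{t_{j+1}}$ for $\h$ small, independently of $j$.
\end{proof}

In the rest of this section $\lambda>0$. The quantities $dp(D_{t,0}e_1)$ and $\ell_1(D_{0,t}H_p(z_t))$ do not depend on $t$. Letting $t\to-\infty$ in the first and $t\to+\infty$ in the second, \eqref{e:osel} gives
\begin{equation}\label{e:orth}
dp(e_1)=0,\qquad\ell_1(H_p(z))=0 .
\end{equation}

\begin{lem}\label{l:noreturn}
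Let $\mathsf c$ be a smooth curve with $\mathsf c(0)=z$ and $\mathsf c'(0)=e_1$, and let $\tau_1>0$. For every small $\h$ there is $s\in[1,2]$ such that $z^s=\mathsf c(s\rho)$ satisfies
$$\dist(\Phi^\tau z^s,\Phi^{-\tau}z^s)>20\,r_\tau\qquad\text{for all }\tau\in[\tau_1,T].$$
\end{lem}

\begin{proof}
Call $(s,\tau)$ bad if the inequality fails. True orbits are pseudo-orbits, so Lemma~\ref{l:shadow} gives
\begin{equation}\label{e:lin}
\Phi^tz^s=\exp_{z_t}\big(s\rho\,D_{t,0}e_1+\cO(r_t)\big),\qquad|t|\le T .
\end{equation}
Since $H_p\ne0$ on $\Sigma$, there is $u_0>0$ such that $\dist(\Phi^um,m)\ge|u|/C$ for $|u|\le u_0$ and $m$ near $\Sigma$.

\emph{Large times.} Suppose that $(s,\tau)$ and $(s',\tau')$ are bad, and that $u=2(\tau'-\tau)$ satisfies $|u|\le u_0$. Put $m=\Phi^\tau z^s$ and $m'=\Phi^\tau z^{s'}$. Applying $\Phi^{\tau'-\tau}$ to the two points $\Phi^{\pm\tau'}z^{s'}$ gives $\dist(\Phi^um',\Phi^{-\tau}z^{s'})\le Cr_\tau$. Combining this with the badness of $(s,\tau)$ and with \eqref{e:lin} at time $-\tau$, we get
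\begin{equation}\label{e:close}
\dist(\Phi^um',m)\le C\big(r_\tau+|s-s'|\,\rho\,|D_{-\tau,0}e_1|\big).
\end{equation}
The points $m$, $m'$, $\Phi^um'$ are thus within a distance $b\lessapprox\rho e^{\lambda\tau}$ of $z_\tau$. It follows that $|u|\le Cb$, and that $b^2\le r_\tau$ for small $\h$. In normal coordinates at $z_\tau$ we therefore have
$$\Phi^um'-m=(s'-s)\rho\,D_{\tau,0}e_1+uH_p(z_\tau)+\cO(r_\tau).$$
Apply $\ell=\ell_1\circ D_{0,\tau}$, which annihilates $H_p(z_\tau)$ by \eqref{e:orth}. With \eqref{e:close} this yields
$$|s-s'|\,\rho\le C|\ell|\,r_\tau+C|\ell|\,|D_{-\tau,0}e_1|\,|s-s'|\,\rho .$$
By \eqref{e:osel}, $C|\ell|\,|D_{-\tau,0}e_1|\le1/2$ for $\tau\ge\tau_0$, with $\tau_0$ independent of $\h$. For such $\tau$ we get $|s-s'|\lessapprox\h^\kappa$. Cover $[\tau_0,T]$ by $\cO(|\log\h|)$ intervals of length $u_0/2$. The values of $s$ which are bad for some $\tau\in[\tau_0,T]$ then lie in a set of measure $\cO(\h^{\kappa/2})$, and we choose $s$ outside this set.

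\emph{Bounded times.} For small $\h$ there is no bad pair in $[1,2]\times[\tau_1,\tau_0]$. Otherwise, along a sequence $\h\to0$, we would have $\dist(\Phi^{2\tau}z^s,z^s)=o(\rho)$ and $2\tau\to t_*>0$. Then $\Phi^{t_*}z=z$, and $u=2\tau-t_*$ is $\cO(\rho)$. With $D=D_{t_*,0}$, expansion at $z$ gives
$$s(De_1-e_1)+(u/\rho)H_p(z)\to0 .$$
So $De_1-e_1$ is a multiple of the vector $H_p(z)$, which $D$ fixes. By \eqref{e:orth}, $\ell_1(D^{-n}e_1)=1$ for all $n$. This is impossible, since $D^{-n}e_1\to0$ by \eqref{e:osel}.
\end{proof}

\section{Propagation of a wavepacket and fully localized quasimodes}

\begin{prop}\label{p:packet}
There are normalized states $\varphi=\varphi_\h$ with $\|(P-E_0)\varphi\|=\cO(\h^{1/2})$ such that:
\begin{enumerate}
\item[(i)] $U(t)\varphi$ is microlocalized in $B(z_t,\h^\kappa)$, uniformly for $|t|\le T$;
\item[(ii)] if $\lambda>0$, then $\la U(t)\varphi,\varphi\ra=e^{-t^2/4\h}+\cO(\h^\infty)$, uniformly for $|t|\le2T$.
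\end{enumerate}
\end{prop}

\begin{proof}
We use the normal form at a point where $dp\neq0$ \cite[Chapter~12]{Z12}. There are a local symplectomorphism $\varkappa:(T^*\R^d,0)\to(T^*M,z)$ with $p\circ\varkappa=E_0+\xi_1$, and a Fourier integral operator $\cU$ quantizing it, such that
$$\cU^*\cU=I,\qquad(P-E_0)\,\cU=\cU\,\h D_{x_1}\qquad\text{microlocally near }0 .$$
Unitarity can be kept because $P$ is selfadjoint: the lower order terms are removed by conjugating with operators $e^{i\h^jA_j}$, where $A_j=A_j^*$.

If $\lambda=0$, let $z^*=z$. If $\lambda>0$, let $z^*=z^s$ be given by Lemma~\ref{l:noreturn} for the curve $\mathsf c(s)=\varkappa(s\,d\varkappa(0)^{-1}e_1)$ and a small fixed $\tau_1$. In both cases $z^*=\varkappa(x^0,\xi^0)$ with $\xi^0_1=0$; in the second case this follows from \eqref{e:orth}. Let $\varphi$ be the normalization of $\cU\varphi^0$, where
$$\varphi^0(x)=(\pi\h)^{-d/4}\exp\Big(-\frac{|x-x^0|^2}{2\h}+\frac{i\,\xi^0\cdot x}{\h}\Big).$$
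Then $\|(P-E_0)\varphi\|=\cO(\h^{1/2})$, and $\varphi$ is microlocalized in $B(z^*,\h^\delta)$.

By Lemma~\ref{l:shadow}, a pseudo-orbit of duration $t$ starting in $B(z^*,2\h^\delta)$ ends in $B(\Phi^tz^*,3r_t)$. By Lemma~\ref{l:pseudo}, $U(t)\varphi$ is microlocalized in that ball, which is contained in $B(z_t,\h^\kappa)$. This proves (i).

For $|t|\le2\tau_1$, the state $U(t)\varphi$ equals, up to $\cO(\h^\infty)$, the image under $\cU$ of the translate of $\varphi^0$ by $t$ in the variable $x_1$. This gives (ii) for those times. For $\tau_1\le\tau\le T$, the balls $B(\Phi^{\pm\tau}z^*,6r_\tau)$ are disjoint by Lemma~\ref{l:noreturn}. Hence $\la U(2\tau)\varphi,\varphi\ra=\la U(\tau)\varphi,U(-\tau)\varphi\ra=\cO(\h^\infty)$. Negative times follow by conjugation.
\end{proof}

We rescale time so that $[-T,T]$ becomes the closure of $J=(-\frac12,\frac12)$. Set
$$H=\frac{2T}{\h}(P-E_0),\qquad\hat g(s)=\int g(t)e^{-its}\,dt,$$
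so that $\hat g(H)=\int g(t)\,U(2Tt)\,dt$. For $E_\h=E_0+x\h/2T$ we have
\begin{equation}\label{e:width}
\|(P-E_\h)\psi\|=\frac1L\,\frac{\h}{|\log\h|}\,\|(H-x)\psi\| .
\end{equation}
Since $z$ is generic, continuous functions $a$ and $g$ satisfy
\begin{equation}\label{e:birk}
\int_Ja(z_{2Tt})\,|g(t)|^2\,dt\longrightarrow\mu(a)\,\|g\|_{L^2(J)}^2 .
\end{equation}

\subsection{Positive exponent: proof of Proposition~\ref{p:full}}

Let $\lambda>0$ and $\tphi=(2T)^{1/2}(4\pi\h)^{-1/4}\varphi$. By Proposition~\ref{p:packet}(ii),
\begin{equation}\label{e:K}
\la e^{-itH}\tphi,\tphi\ra=K_\h(t)+\cO(\h^\infty)\quad(|t|\le1),\qquad K_\h(t)=\frac{T}{\sqrt{\pi\h}}\,e^{-T^2t^2/\h}.
\end{equation}
The kernels $K_\h$ form an approximate identity. For uniformly bounded $f,g$ supported in $\bar J$, it follows that
\begin{equation}\label{e:isom}
\la\hat f(H)\tphi,\hat g(H)\tphi\ra=\la K_\h*f,g\ra_{L^2(\R)}+\cO(\h^\infty).
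\end{equation}

\begin{lem}\label{l:u}
Let $g\in C_c^\infty(J)$ with $\|g\|_{L^2}=1$, and let $u_\h=\hat g(H)\tphi$. Then $\|u_\h\|\to1$, $\|Hu_\h\|\to\|g'\|_{L^2}$, and $u_\h$ converges to the semiclassical measure $\mu$.
\end{lem}

\begin{proof}
The first two claims follow from \eqref{e:isom}, since $s\hat g(s)=-i\widehat{g'}(s)$. Let $a\in C_c^\infty(T^*M)$. Divide $J$ into $n=\lceil T^3\rceil$ equal intervals $J_j$ with midpoints $t_j$. Put $g_j=g1_{J_j}$ and $\alpha_j=a(z_{2Tt_j})$. By Proposition~\ref{p:packet}(i), $\hat g_j(H)\tphi$ is microlocalized in $B(z_{2Tt_j},CT^{-2})$. By \eqref{e:isom}, its norm is at most $\|g_j\|_{L^2}+\cO(\h^\infty)$. With $f=\sum\alpha_jg_j$, the estimate \eqref{e:freeze} gives
$$\|\Op(a)u_\h-\hat f(H)\tphi\|\le CT^{-2}\sum_j\|g_j\|_{L^2}+\cO(\h^\infty)\le CT^{-2}\sqrt n+\cO(\h^\infty)\to0 .$$
Hence $\la\Op(a)u_\h,u_\h\ra=\la f,K_\h*g\ra+o(1)=\la f,g\ra+o(1)$. This tends to $\mu(a)$ by \eqref{e:birk}.
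\end{proof}

To prove Proposition~\ref{p:full} we may assume $E_\h=E_0$, since adding an $\cO(\h)$ constant to $P$ does not change $p$. Choose $L<1/\lambda$ with $\eps L>\pi$. The first Dirichlet eigenvalue of $J$ is $\pi^2$, so there is a $g$ as in Lemma~\ref{l:u} with $\|g'\|_{L^2}<\eps L$. By \eqref{e:width}, the states $u_\h/\|u_\h\|$ are the required quasimodes. \qed

\subsection{Zero exponent}\label{s:zero}

We prove Theorem~\ref{t:main} when $\lambda=0$. In this case $L$ is arbitrary. Fix real functions $a_1,\dots,a_n\in C_c^\infty(T^*M)$ and $\eta>0$. By the ergodic theorem there is $T_0$ such that the averages $\bar a_j=T_0^{-1}\int_0^{T_0}a_j\circ\Phi^t\,dt$ satisfy $\sum_j\|\bar a_j-\mu(a_j)\|^2_{L^2(\mu)}<\eta^2$. Put $B_j=\Op(\bar a_j)-\mu(a_j)$. Fix $g\in C_c^\infty(J)$ with $\|g\|_{L^2}=1$, and take $L>\|g'\|_{L^2}/\eta$.

For $x\in\R$ let $\psi_x=\hat g(H-x)\varphi=\int e^{itx}g(t)U(2Tt)\varphi\,dt$. Plancherel's theorem gives $\int\|\psi_x\|^2dx=2\pi$. Together with Proposition~\ref{p:packet}, \eqref{e:freeze} and \eqref{e:birk}, it also gives
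$$\int\Big(\frac{\|(H-x)\psi_x\|^2}{L^2}+\sum_j\|B_j\psi_x\|^2+\frac{\|(P-E_0)\psi_x\|^2}{\h^{1/2}}\Big)\frac{dx}{2\pi}\le2\eta^2+o(1).$$
So for each small $\h$ there is an $x$ at which the expression in parentheses is smaller than $4\eta^2\|\psi_x\|^2$. By \eqref{e:width}, $\psi=\psi_x/\|\psi_x\|$ is a $2\eta$-quasimode, with center $E_0+\cO(\h^{1/4})$. Since its width is $o(\h)$, Egorov's theorem gives
$$|\la\Op(a_j)\psi,\psi\ra-\mu(a_j)|=|\la B_j\psi,\psi\ra|+o(1)\le2\eta+o(1).$$
We conclude by taking a dense sequence $(a_j)$ and letting $n\to\infty$, $\eta\to0$ slowly. \qed

\section{Partially localized quasimodes and the weight $W$}

From now on $\lambda>0$. By \eqref{e:K}, we know the Fourier transform of the spectral measure of $\tphi$ only on $[-1,1]$. As in Krein's extension problem \cite{Kr40}, we consider all measures compatible with this information.

Let $\cM$ be the set of positive measures $\sigma$ on $\R$ such that $\sup_x\sigma([x,x+1])<\infty$ and $\int\hat g\,d\sigma=g(0)$ for all $g\in C_c^\infty((-1,1))$. For $\sigma\in\cM$ we have
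\begin{equation}\label{e:quad}
\int F\,d\sigma=\frac1{2\pi}\int F(s)\,ds
\end{equation}
whenever $F$ is continuous, $F(s)=\cO((1+s^2)^{-1})$, and the Fourier transform of $F$ is supported in $[-1,1]$. Indeed, fix $g_0\in C_c^\infty((-1,1))$ with $\hat g_0(0)=1$. The identity holds for $F((1-\eta)s)\hat g_0(\eta s)$, and we let $\eta\to0$ by dominated convergence. In particular, $g\mapsto\hat g$ is isometric from $L^2(J)$ to $L^2(\sigma)$ on functions of bounded variation.

\subsection{The trial functions}

For $y>0$, let $k=k(y)\in(0,\pi)$ solve $k\tan(k/2)=y$. Then $k(y)\to0$ as $y\to0$, and \eqref{e:W} becomes
\begin{equation}\label{e:W2}
W(c)=\inf_{y>0}\frac{c^2+y^2}{k^2+y^2}\,.
\end{equation}
Let $g_y(t)=n_y\cos(kt)1_J(t)$, where $n_y\in[1,\sqrt2]$ makes $\|g_y\|_{L^2}=1$, and let $G_y=\hat g_y$. The function $G_y$ is even, real on $\R$, and entire of exponential type $1/2$. Uniformly in $y$,
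\begin{equation}\label{e:G}
|G_y(s)|\le\frac{C}{1+|s|}\quad(s\in\R),\qquad G_y(iy)\ge\int g_y\ge\frac2\pi .
\end{equation}
Extend $g_y|_J$ to a function $f$ on $\R$ by $f(t)=n_y\cos(k/2)e^{-y(|t|-1/2)}$ for $t\notin J$. This is the classical ground state of a finite square well. The choice of $k$ makes $f$ of class $C^1$, and $-f''+y^2f=(k^2+y^2)g_y$. Thus
\begin{equation}\label{e:well}
\int_J\frac{e^{-y|t-t'|}}{2y}\,g_y(t')\,dt'=\frac{g_y(t)}{k^2+y^2}\quad(t\in J),\qquad\frac1{2\pi}\int\frac{G_y(s)^2}{s^2+y^2}\,ds=\frac1{k^2+y^2}.
\end{equation}

Fix $\sigma\in\cM$. For $\zeta=x+iy$ with $y>0$, define
$$G_\zeta(s)=G_y(s-x),\qquad F_\zeta(s)=\frac{G_\zeta(s)}{|s-\zeta|^2}.$$
By \eqref{e:quad}, $\|G_\zeta\|_\sigma=1$, so $F_\zeta\ne0$ in $L^2(\sigma)$. The following functions of $\zeta$ are continuous:
$$S(\zeta)=\la F_\zeta,G_\zeta\ra_\sigma,\qquad V(\zeta)=\frac{\|(s-x)F_\zeta\|_\sigma^2}{\|F_\zeta\|_\sigma^2},\qquad\omega(\zeta)=\frac{S(\zeta)^2}{\|F_\zeta\|_\sigma^2}.$$
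In the application, $V$ is the squared width and $\omega$ is the weight. Since $S=(V+y^2)\|F_\zeta\|_\sigma^2$, Cauchy--Schwarz gives
\begin{equation}\label{e:omega}
\omega=(V+y^2)\,S\le1 .
\end{equation}

\begin{lem}\label{l:poisson}
The harmonic function $\cP(\zeta)=\int2y\,|s-\zeta|^{-2}\,d\sigma(s)$ satisfies
\begin{equation}\label{e:S}
S(\zeta)=\frac1{k^2+y^2}+\frac{G_y(iy)^2}{2y}\,\big(\cP(\zeta)-1\big).
\end{equation}
Moreover $|\cP(\zeta)-1|\le\pi^2/(2y)$, and $\omega(\zeta)\to1$ as $y\to\infty$, uniformly in $x$ and in $\sigma\in\cM$.
\end{lem}

\begin{proof}
Since $G_y$ is even, the function $(G_y(s)^2-G_y(iy)^2)/(s^2+y^2)$ is entire of exponential type at most $1$. It is $\cO(s^{-2})$ on $\R$. By the Paley--Wiener theorem, \eqref{e:quad} applies to its translate by $x$. With \eqref{e:well} this gives \eqref{e:S}. Both $S$ and $(k^2+y^2)^{-1}$ lie in $[0,y^{-2}]$, so \eqref{e:S} and \eqref{e:G} give the bound on $\cP-1$. Finally, by \eqref{e:omega} and \eqref{e:G},
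$$1-\omega\le1-y^2S=\int\frac{(s-x)^2G_\zeta(s)^2}{|s-\zeta|^2}\,d\sigma\le\frac{C\,\cP(\zeta)}{y}.\qedhere$$
\end{proof}

\subsection{Choice of the complex energy}

\begin{prop}\label{p:zeta}
Let $c>0$ and $0<w<W(c)$. There is $R>0$ such that, for every $\sigma\in\cM$, some $\zeta$ in the upper half-plane satisfies
$$|\zeta|\le R,\qquad V(\zeta)\le c^2,\qquad\omega(\zeta)\ge w .$$
\end{prop}

\begin{proof}
Let $\theta=w/W(c)<1$. Using Lemma~\ref{l:poisson}, we choose the following constants in turn, independently of $\sigma$:
\begin{itemize}
\item $y_0>0$ such that $k(y_0)^2+y_0^2<\theta c^2$;
\item $y_1>y_0$ such that $\omega\ge w$ whenever $y\ge y_1$;
\item $\eta>0$ such that
\begin{equation}\label{e:good}
y_0\le y\le y_1,\quad\cP(\zeta)\ge1-\eta\quad\Longrightarrow\quad S(\zeta)\ge\frac{\theta}{k^2+y^2}\,;
\end{equation}
\item $y_2\ge y_1$ such that $\cP(iy_2)>1-\eta/2$;
\item $\beta>0$ such that $\beta\log(1+y_2)<\eta/2$.
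\end{itemize}
The function $\cP_\beta(\zeta)=\cP(\zeta)-\beta\log|\zeta+i|$ is harmonic in the upper half-plane and is at most $\cP$ there. Let $\Omega$ be the connected component of $\{y>y_0,\ \cP_\beta>1-\eta\}$ containing $iy_2$. Since $\cP\le1+\pi^2/(2y_0)$ on $\Omega$, this set lies in a disc $\{|\zeta|\le R\}$ with $R$ independent of $\sigma$.

The closure $\bar\Omega$ contains a point $\zeta_0$ of the line $y=y_0$. Otherwise $\cP_\beta$ would equal $1-\eta$ on $\partial\Omega$, and hence on $\Omega$ by the maximum principle. We have $\cP\ge1-\eta$ on $\bar\Omega$. So \eqref{e:omega} and \eqref{e:good} give
$$V(\zeta_0)\le\frac1{S(\zeta_0)}\le\frac{k(y_0)^2+y_0^2}{\theta}<c^2 .$$

If $V(iy_2)\le c^2$, we take $\zeta=iy_2$. If not, the connected set $\bar\Omega$ contains a point $\zeta=x+iy$ with $V(\zeta)=c^2$. If $y\ge y_1$, then $\omega(\zeta)\ge w$ by the choice of $y_1$. If $y\le y_1$, then \eqref{e:omega}, \eqref{e:good} and \eqref{e:W2} give
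$$\omega(\zeta)\ge\theta\,\frac{c^2+y^2}{k^2+y^2}\ge\theta\,W(c)=w .\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:closure}}

The case $\lambda=0$ was treated in \S\ref{s:zero}. Let $\lambda>0$ and $0<w<W(\eps/\lambda)$. Choose $L<1/\lambda$, $c<\eps L$ and $w'$ with $w<w'<W(c)$. Let $R$ be given by Proposition~\ref{p:zeta} for $c$ and $w'$.

Let $\sigma_\h$ be the spectral measure of $H$ in the state $\tphi$. By \eqref{e:K},
$$\int\hat g\,d\sigma_\h=\int g\,K_\h\,dt+\cO(\h^\infty)\|g\|_\infty,\qquad g\in C_c^\infty((-1,1)).$$
Apply this to $e^{ixt}g_0(t)$, where $\hat g_0\ge1_{[0,1]}$. We find $\sigma_\h([x,x+1])\le C$ uniformly in $x$ and $\h$. Hence every sequence $\h\to0$ has a subsequence along which $\sigma_\h$ converges vaguely to a measure $\sigma$, and $\int F\,d\sigma_\h\to\int F\,d\sigma$ for all continuous $F=\cO((1+s^2)^{-1})$. In particular $\sigma\in\cM$.

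Take $\zeta=x+iy$ from Proposition~\ref{p:zeta}. Along the subsequence, set
$$\psi_\h=\frac{F_\zeta(H)\tphi}{\|F_\zeta(H)\tphi\|},\qquad E_\h=E_0+\frac{x\,\h}{L|\log\h|}.$$
Then $\|(H-x)\psi_\h\|^2\to V(\zeta)<(\eps L)^2$. By \eqref{e:width} these are $\eps$-quasimodes.

Choose $g\in C_c^\infty(J)$ of norm one and close in $L^2(J)$ to $e^{ixt}g_y(t)$. By \eqref{e:quad}, $\hat g$ is equally close to $G_\zeta$ in $L^2(\sigma)$. Since $\omega(\zeta)\ge w'>w$, we can arrange that $u_\h=\hat g(H)\tphi$ satisfies
$$|\la\psi_\h,u_\h\ra|^2\longrightarrow\frac{|\la F_\zeta,\hat g\ra_\sigma|^2}{\|F_\zeta\|_\sigma^2}\ge w .$$
By Lemmas~\ref{l:u} and~\ref{l:dom}, all semiclassical measures of $(\psi_\h)$ dominate $w\mu$.

The bound $|x|\le R$ does not depend on the subsequence. By \S\ref{s:lower} we obtain such quasimodes for all small $\h$, with $|E_\h-E_0|\le RL^{-1}\h/|\log\h|$. Letting $w\uparrow W(\eps/\lambda)$ slowly, the diagonal argument completes the proof of Theorem~\ref{t:main}.

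For the corollary, let $\mu_n\to\mu$ with $\mu_n$ ergodic. The function $\lambda(\cdot)$ is an infimum of continuous functions, so $\limsup\lambda(\mu_n)\le\lambda(\mu)$. Hence $\liminf W(\eps/\lambda(\mu_n))\ge W(\eps/\lambda(\mu))$, and we apply the theorem to each $\mu_n$ and use the diagonal argument. In negative curvature, the measures on closed geodesics are dense among invariant probability measures \cite{Si72}. \qed

\section{Optimality of the weight}

\subsection{The warped product}

Let $\T=\R/4\mathbb Z$, with coordinate $x\in[-2,2]$. Choose a small $x_0>0$ and an even function $v\in C^\infty(\T;[0,\frac12])$ such that
$$v=\tfrac14\Lambda^2x^2\ \text{ for }|x|\le5x_0,\qquad v>0\ \text{ for }0<|x|<1,\qquad v=0\ \text{ for }|x|\ge1,$$
and $v=e^{-1/(1-|x|)}$ for $|x|$ slightly less than $1$. Then
\begin{equation}\label{e:flat}
|v'|\le Cv^{3/4}\qquad\text{for }|x|\ge x_0 .
\end{equation}
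We equip $M=\T\times N$ with the metric $dx^2+(1-v(x))^{-1}\mathsf g_N$. If $p_N$ is the symbol of $-\h^2\Delta_N$, then
$$p=\xi^2+(1-v(x))\,p_N,\qquad\Gamma=\{x=\xi=0,\ p_N=1\}.$$
Along $\Gamma$, the linearized flow is the direct sum of that of $p_N$ and of the system $\dot x=2\xi$, $\dot\xi=\Lambda^2x/2$, whose exponents are $\pm\Lambda$. This proves Theorem~\ref{t:sharp}(i).

Part (ii) will follow from an estimate for the operator $Q(\h)=(\h D_x)^2-v$ on $\T$, with symbol $q=\xi^2-v$. We now fix $L>1/\Lambda$, and put $H_E=L|\log\h|\,(Q(\h)-E)/\h$.

\begin{prop}\label{p:1d}
Let $\chi\in C_c^\infty((-x_0,x_0);[0,1])$, $y>0$, $k=k(y)$ and $\eta>0$. There is $E_1>0$ such that, for all small $\h$, all $|E|\le E_1$ and all $u\in H^2(\T)$,
$$\|\chi u\|^2\le\Big(\frac1{k^2+y^2}+\eta\Big)\big(\|H_Eu\|^2+y^2\|u\|^2\big).$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(ii)]
Conjugation by the square root of the volume density turns $P$ into $(\h D_x)^2+(1-v)(-\h^2\Delta_N)+\cO_{L^2\to L^2}(\h^2)$, acting on $L^2(\T)\otimes L^2(N)$. Expand an $\eps$-quasimode as $\sum_ju_j\otimes\phi_j$, where the $\phi_j$ are orthonormal and $-\h^2\Delta_N\phi_j=s_j\phi_j$. For $s_j>0$,
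$$(\h D_x)^2+s_j(1-v)-E_\h=s_j\big(Q(\h/\sqrt{s_j})-(E_\h/s_j-1)\big).$$
Take $\chi(0)=1$ and a small $\eta'>0$. We apply Proposition~\ref{p:1d}, with parameter $\h/\sqrt{s_j}$, to each $j$ with $|s_j-1|\le\eta'$. Summing gives
$$\sum_{|s_j-1|\le\eta'}\|\chi u_j\|^2\le\Big(\frac1{k^2+y^2}+\eta\Big)\big(\eps^2L^2(1+C\eta')+y^2\big)+o(1).$$
The left side is at least $\|B\psi_\h\|^2$, where $B=f(\h D_x)\,\chi\,f(-\h^2\Delta_N-1)$, $f\in C_c^\infty((-\eta',\eta');[0,1])$ and $f(0)=1$. The operator $B$ is pseudodifferential, with principal symbol $1$ on $\Gamma$. So the right side bounds $\mu_{sc}(\Gamma)$ in the limit. Let $\eta'\to0$, then $\eta\to0$, and minimize over $y$. By \eqref{e:W2}, $\mu_{sc}(\Gamma)\le W(\eps L)$. Finally let $L\downarrow1/\Lambda$.
\end{proof}

\subsection{Slow return of the classical flow}

Take $\delta=1/4$ and $f_0\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$. Set
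$$a=\chi(x)\,f_0\big((q-E)/\h^\delta\big)\in S_\delta,\qquad E_*=|\log\h|^{-8},\qquad\bar E=\max(|E|,E_*).$$
For $|x|\le5x_0$ we use the coordinates $X=\xi+\Lambda x/2$ and $Y=\xi-\Lambda x/2$. There $q=XY$, $\dot X=\Lambda X$ and $\dot Y=-\Lambda Y$.

\begin{lem}\label{l:slow}
There are $c_1,C_1>0$ such that the following holds if $E_1$ is small enough, for any fixed $K$, all small $\h$ and all $|E|\le E_1$. Consider a pseudo-orbit of $q$ starting in $\supp a$, of duration $0\le t\le\min(K|\log\h|,c_1\bar E^{-1/4})$, with endpoint $(x,\xi)$.
\begin{enumerate}
\item[(a)] If $2x_0\le|x|\le5x_0$, then $x\xi>0$.
\item[(b)] If $|E|\ge E_*$ and $t\ge t_E:=C_1\log(1/|E|)$, then $|x|\ge2x_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Along the path $q=E+\cO(\h^\delta|\log\h|)$, so $|q|\le2\bar E$. For $x_0\le|x|\le5x_0$, the momentum $|\xi|$ is bounded below. So if the path reaches $|x|\ge3x_0/2$, then $x\xi>0$ when it first does so.

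From that time on, consider $Z=(v+\bar E)^{-1/4}$, which is initially bounded. As long as $|x|\ge x_0$, the bound \eqref{e:flat} and $|\dot x|\le2(v+2\bar E)^{1/2}$ give $|\dot Z|\le C$ along the flow. Each jump changes $Z$ by $o(1)$. If $c_1$ and $E_1$ are small, we therefore keep $Z<(4\bar E)^{-1/4}$. This implies $v>3\bar E$, hence $|x|<1$ and $|\xi|\ge\bar E^{1/2}\ge|\log\h|^{-4}$. This lower bound is much larger than the jumps. So $\xi$ keeps its sign, and $|x|$ never falls more than $\cO(\h^\delta)$ below an earlier value. In particular the condition $|x|\ge x_0$ persists. This proves (a).

If $|E|\ge E_*$, then initially $|X|=|q|/|Y|\ge|E|/C$. The true orbit thus reaches $|x|=3x_0$ before time $t_E$, if $C_1$ is large. Since $t_E=\cO(\log|\log\h|)$, the pseudo-orbit stays within $C\h^\delta e^{Ct_E}=o(1)$ of it until then. It then continues outwards, which proves (b).
\end{proof}

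\subsection{Proof of Proposition~\ref{p:1d}}

Let $A=\Op(a)$, so that $A=A^*$ and $\|A\|\le1+o(1)$. In this subsection $U(t)=e^{-it(Q-E)/\h}$. On the support of $\chi-a$ we have $|q-E|\ge\h^\delta/C$. Dividing $\chi-a$ by $q-E$, the symbolic calculus gives
$$\|(\chi-A)u\|\le C\h^{-\delta}\|(Q-E)u\|+C\h^{1-3\delta}\|u\|=o(1)\big(\|H_Eu\|+\|u\|\big).$$
It therefore suffices to show that, uniformly for $|E|\le E_1$,
\begin{equation}\label{e:goal}
\|A(H_E-iy)^{-1}\|^2\le\frac1{k^2+y^2}+o(1).
\end{equation}

\emph{Step 1: energies $E_*\le|E|\le E_1$.} Fix an integer $n$ with $3/n\le y^2/(k^2+y^2)$. Choose $E_1$ so small that $n\,t_E\le c_1|E|^{-1/4}$ for $0<|E|\le E_1$. By Lemmas~\ref{l:slow}(b) and~\ref{l:pseudo}, the operators $A_j=AU(jt_E)$, $0\le j<n$, satisfy $A_iA_j^*=\cO(\h^\infty)$ for $i\ne j$. Hence $\sum_j\|A_ju\|^2\le(1+o(1))\|u\|^2$. On the other hand,
$$\|U(jt_E)u-u\|\le\frac{n\,t_E}{L|\log\h|}\,\|H_Eu\|=o(1)\|H_Eu\| .$$
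It follows that $\|Au\|^2\le\frac3n\|u\|^2+o(1)\|H_Eu\|^2$, which implies \eqref{e:goal}.

\emph{Step 2: energies $|E|\le E_*$, escape.} We claim that for every fixed $K$,
\begin{equation}\label{e:escape}
\|AU(t)A\|\to0\qquad\text{uniformly for }L|\log\h|\le|t|\le K|\log\h| .
\end{equation}
By taking adjoints we may assume $t>0$. Let $U_0(t)$ be the propagator of $(\h D_x)^2-\Lambda^2x^2/4-E$ on $\R$. The operators $\hat X=\h D_x+\Lambda x/2$ and $\hat Y=\h D_x-\Lambda x/2$ satisfy
$$[\hat X,\hat Y]=i\Lambda\h,\qquad U_0(-t)\hat XU_0(t)=e^{\Lambda t}\hat X .$$
Let $\chi_1\in C_c^\infty((-4x_0,4x_0))$ equal $1$ for $|x|\le3x_0$. We regard functions supported in $(-4x_0,4x_0)$ as functions on both $\T$ and $\R$. Duhamel's formula reads
\begin{equation}\label{e:duh}
\chi_1U(t)=U_0(t)\chi_1+\frac i\h\int_0^tU_0(t-s)\,[Q,\chi_1]\,U(s)\,ds .
\end{equation}
Let $f\in C_c^\infty((-2\Lambda x_0,2\Lambda x_0))$ equal $1$ on $[-\frac32\Lambda x_0,\frac32\Lambda x_0]$, and put $\tilde f(X)=f(3X/4)$. On $\supp a$ we have $|X|,|Y|\le\Lambda x_0+o(1)$. Hence $A=Af(\hat X)\chi_1$ and $\chi_1A=f(\hat Y)\chi_1A$, up to $\cO(\h^\infty)$. We multiply \eqref{e:duh} by $Af(\hat X)$ on the left and by $A$ on the right.

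Up to $\cO(\h^\infty)$, the first term has norm at most a constant times
$$\|f(\hat X)U_0(t)f(\hat Y)\|\le\|f(e^{\Lambda t}\hat X)f(\hat Y)\|_{\mathrm{HS}}=C\,\h^{-1/2}e^{-\Lambda t/2}\le C\,\h^{(\Lambda L-1)/2}\to0 .$$
For the integral term, note that $f(\hat X)U_0(t-s)=f(\hat X)U_0(t-s)\tilde f(\hat X)$, because $t-s\ge0$. The operator $\tilde f(\hat X)[Q,\chi_1]$ is microsupported in the compact set
$$\{3x_0\le|x|\le4x_0,\ |X|\le\tfrac83\Lambda x_0\}.$$
Here $\bar E^{-1/4}=|\log\h|^2$, so Lemma~\ref{l:slow}(a) applies to all durations $s\le t$. It shows that a pseudo-orbit from $\supp a$ ending in $\{2x_0\le|x|\le5x_0\}$ ends with $X=\Lambda x+o(1)$. So no endpoint lies in a small fixed neighbourhood of the compact set above. By Lemma~\ref{l:pseudo}, the integral term is $\cO(\h^\infty)$. This proves \eqref{e:escape}.

\emph{Step 3: energies $|E|\le E_*$, the extremal problem.} Take any sequence $\h\to0$, with energies $|E|\le E_*$ and unit vectors $u_\h$. Let $\nu_\h$ be the spectral measure of $H_E$ in the state $Au_\h$. Along a subsequence, $\nu_\h$ converges vaguely to a measure $\nu$ of mass at most $1$, and
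$$\|(H_E+iy)^{-1}Au_\h\|^2\longrightarrow\int\frac{d\nu(s)}{s^2+y^2}.$$
By \eqref{e:escape}, $\int\hat g\,d\nu=0$ for all $g\in C_c^\infty(\{|t|>1\})$. So the continuous positive definite function $\int e^{-its}d\nu(s)$ vanishes for $|t|\ge1$. By a theorem of Boas and Kac \cite{BK45}, such a function is the autocorrelation of an $L^2$ function supported in $\bar J$. In other words, $d\nu=|\hat g|^2ds/2\pi$ with $g\in L^2(J)$ and $\|g\|_{L^2}\le1$. Therefore
$$\int\frac{d\nu(s)}{s^2+y^2}=\iint_{J\times J}\frac{e^{-y|t-t'|}}{2y}\,g(t)\,\overline{g(t')}\,dt\,dt'\le\frac1{k^2+y^2}.$$
The last inequality is Schur's test with the positive eigenfunction $g_y$ of \eqref{e:well}. Taking adjoints, we obtain \eqref{e:goal}. This proves Proposition~\ref{p:1d}, and with it Theorem~\ref{t:sharp}. \qed

\end{document}
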